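# Which incompressible energies extend to compressible polyconvex energies with true-stress-true-strain monotonicity (TSTS-M⁺⁺)?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compressible isotropic energies that are polyconvex and satisfy TSTS-M⁺⁺ on all of $\mathrm{GL}^+(3)$, called hyper-Hooke energies, were recently obtained by exponentiating particular strain measures. We study the extension problem, in which the whole incompressible response $W_0$ on $\mathrm{SL}(3)$ is prescribed. Suppose that $W_0$ satisfies Hill's strict inequality and has a smooth convex representative that is even outside a bounded set. The representatives given by Ball's criterion have this symmetry. If the ratio of deviatoric stress to energy diverges at large strain, then $W_0$ has an exact hyper-Hooke extension whose Cauchy-stress map is a global diffeomorphism. In Ball's class, every positive bulk modulus is attainable. Conversely, every rank-one convex energy satisfying TSTS-M⁺⁺ grows faster than any polynomial on $\mathrm{SL}(3)$. For closed-form energies in the above class, an extension therefore exists if and only if $W_0$ is not polynomially bounded. The neo-Hooke, Mooney–Rivlin, Ogden and Carroll energies have no exact extension. On bounded ranges of stretch, neither growth nor evenness is needed.

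**Keywords:** polyconvexity; TSTS-M⁺⁺; Cauchy stress; stress bijectivity; Hill's inequality; incompressibility

## 1. Introduction

Truesdell (1956) asked which functions are acceptable as stored energies in finite elasticity. Two proposed restrictions concern us here. Throughout, an *energy* is a real-valued, objective and isotropic function of the deformation gradient $F$, and $J=\det F$.

The first restriction is polyconvexity: $W(F)$ is a convex function of $(F,\operatorname{Cof}F,J)$. It underlies the existence theory of Ball (1977) and implies rank-one convexity. The second goes back to Leblond (1992), who replaced the Kirchhoff stress in the inequality of Hill (1968) by the Cauchy stress $\sigma$. With $V=\sqrt{FF^{\mathsf T}}$ and $\widehat\sigma(X)=\sigma(e^X)$, this condition, TSTS-M⁺⁺, reads
$$
\langle \mathrm D\widehat\sigma(X).Z,Z\rangle>0\qquad\text{for all }X,Z\in\operatorname{Sym}(3),\ Z\ne0 .
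$$

Neff's challenge, restated by Wollner, Holzapfel and Neff (2026), was to find an energy on $\mathrm{GL}^+(3)$ with both properties, a bijective map $V\mapsto\sigma(V)$ and positive reference moduli. Bai et al. (2026a) solved it with
$$
\frac{\mu}{2k}\Big[\exp\big(k(\|F\|^2+3J^{-1}+J-7)\big)-1\Big],\qquad k\ge \frac1{8\sqrt3}.
$$
They introduced the name *hyper-Hooke* for smooth polyconvex energies on $\mathrm{GL}^+(3)$ satisfying TSTS-M⁺⁺. Xie et al. (2026) found an independent solution. An explicit family with arbitrary positive shear and bulk moduli is also available (MechanicsArXiv preprint 142).

In these constructions, the formula dictates the response at $J=1$. The energy above, for instance, restricts to the Demiray law. In rubber elasticity, however, the incompressible response is usually given first. Bai et al. (2026b) took up this situation for Carroll's energy. Their two exact polyconvex extensions fail TSTS-M⁺⁺ at the parameters used, and they restore it by transformations that change the incompressible response. The present paper studies when such a change can be avoided.

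Let $W_0$ be an energy on $\mathrm{SL}(3)$ with $W_0(\mathbb 1)=0$, and put
$$
\varphi(y)=W_0\big(\operatorname{diag}(e^{y_1},e^{y_2},e^{y_3})\big),\qquad y\in\Pi=\{y\in\mathbb R^3: y_1+y_2+y_3=0\}.
$$
The gradient $\nabla\varphi$ in $\Pi$ is the vector of principal deviatoric stresses. We call $W_0$ *admissible* if the following two conditions hold.

- **(A1)** $W_0(F)=g(F,\operatorname{Cof}F)$, where $g$ is convex on $\mathbb E=\mathbb R^{3\times3}\times\mathbb R^{3\times3}$ and $C^\infty$ on $\Omega=\mathrm{GL}^+(3)\times\mathrm{GL}^+(3)$.
- **(A2)** $\mathrm D^2\varphi$ is positive definite at every point of $\Pi$ (Hill's strict inequality).

Apart from the smoothness of $g$, both are necessary for a hyper-Hooke extension. We use two further conditions at large strain.

- **(E)** $g(-\xi)=g(\xi)$ for all $\xi$ outside a bounded subset of $\mathbb E$.
- **(R)** $|\nabla\varphi(y)|/\varphi(y)\to\infty$ as $|y|\to\infty$.

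We say that $W_0$ is of *Ball type* if $g(Q_1YQ_2,Q_3HQ_4)=g(Y,H)$ for all $Q_i\in\mathrm O(3)$. Such $g$ are the convex, nondecreasing, symmetric functions of the singular values of $Y$ and $H$ used in Ball's criterion. They satisfy (E). Their relation to Hill's inequality is studied by Wollner, Klein et al. (2026).

The main results are as follows.

**Theorem 1.** *Let $W_0$ be admissible and satisfy (E) and (R). Then there is a hyper-Hooke energy $W$ with $W=W_0$ on $\mathrm{SL}(3)$. Its reference state is stress free with positive moduli, and $V\mapsto\sigma(V)$ is a $C^\infty$ diffeomorphism from $\operatorname{Sym}^{++}(3)$ onto $\operatorname{Sym}(3)$. If $W_0$ is strongly elliptic on $\mathrm{SL}(3)$, then $W$ is strongly elliptic on $\mathrm{GL}^+(3)$.*

*The bulk modulus can be any sufficiently large number. If $W_0$ is of Ball type, it can be any positive number. In that case $W$ can even be made to agree near $\mathrm{SO}(3)$ with any smooth, stress-free local extension of $W_0$ having positive bulk modulus.*

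**Theorem 2.** *For every $p\ge1$ there is $L_p>1$ with the following property. Let $W\in C^2(\mathrm{GL}^+(3))$ be a rank-one convex energy satisfying TSTS-M⁺⁺, with $W(\mathbb 1)=0$. Then $\varphi_{\rm s}(u)=W(\operatorname{diag}(e^u,e^{-u},1))$ satisfies*
$$
\varphi_{\rm s}(u+L_p)\ge e^{pL_p}\,\varphi_{\rm s}(u)\qquad\text{for all sufficiently large }u. \tag{1}
$$
*Consequently, $W(F)/\|F\|^p\to\infty$ as $\|F\|\to\infty$ in $\mathrm{SL}(3)$, for every $p$.*

Thus the neo-Hooke, Mooney–Rivlin, Ogden and Carroll energies have no hyper-Hooke extension, however volume change is coupled to distortion.

We say that $W_0$ has *closed form* if $\varphi$ is definable in the real field with exponentiation. This covers all finite expressions in the stretches built from arithmetic operations, real powers, $\exp$ and $\log$. For such energies, the conditions of Theorems 1 and 2 coincide.

**Theorem 3.** *Let $W_0$ be admissible, satisfy (E) and have closed form. The following are equivalent.*

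1. *$W_0$ has a hyper-Hooke extension with a stress-free reference state and a bijective stress map.*
2. *$W_0$ extends to a rank-one convex $C^2$ energy on $\mathrm{GL}^+(3)$ satisfying TSTS-M⁺⁺.*
3. *$W_0$ is not bounded above by any polynomial in $\|F\|$.*

For example, the neo-Hooke or Carroll energy becomes extendable once $\varepsilon\exp\big((\log I_1)^{1+\varepsilon}\big)$ is added, where $I_1=\|F\|^2$ and $\varepsilon>0$ is arbitrary. Exponential stiffening is therefore not required.

**Theorem 4.** *Let $W_0$ be admissible and let $K\subset\mathrm{SL}(3)$ be bounded. Without (E) or (R), all conclusions of Theorem 1 hold with "$W=W_0$ on $K$" in place of "$W=W_0$ on $\mathrm{SL}(3)$".*

Section 2 collects identities for the stress tangent. Section 3 constructs the extension by moving each tangent plane of $g$ with the volume ratio. Section 4 proves Theorem 2 by a maximum principle, and Section 5 deduces Theorems 3 and 4. Section 6 shows that the closed-form hypothesis cannot be dropped and states what remains open.

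## 2. The stored energy and its Cauchy-stress tangent

For an energy $W$, write $w(x)=W(\operatorname{diag}(e^{x_1},e^{x_2},e^{x_3}))$ and $s=x_1+x_2+x_3=\log J$. The principal Cauchy stresses are $e^{-s}\partial_iw$. For $z\in\mathbb R^3$, put $\bar z=z_1+z_2+z_3$ and
$$
\mathcal Q[W](z)=\mathrm D^2w[z,z]-\bar z\,\mathrm Dw[z].
$$
At $X=\operatorname{diag}x$, the spectral derivative formula gives
$$
e^{s}\langle\mathrm D\widehat\sigma(X).Z,Z\rangle=\mathcal Q[W](Z_{11},Z_{22},Z_{33})+\sum_{i\ne j}\frac{\partial_iw-\partial_jw}{x_i-x_j}\,Z_{ij}^2 .
$$
By symmetry of $w$, each quotient is the mean of $\frac12\mathcal Q[W](e_i-e_j)$ over the segment from $x$ to the point with $x_i$ and $x_j$ exchanged. This includes the limiting case $x_i=x_j$. Hence TSTS-M⁺⁺ holds exactly when $\mathcal Q[W]$ is positive definite everywhere (cf. Leblond, 1992).

For functions $P(x)$ and $k(J)$, direct differentiation gives
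$$
\mathcal Q[e^P]=e^P\Big(\mathrm D^2P[z,z]+\big(\mathrm DP[z]-\tfrac12\bar z\big)^2-\tfrac14\bar z^2\Big),\qquad \mathcal Q[k(J)]=J^2k''(J)\,\bar z^2 . \tag{2}
$$
The first identity is the completed square of Bai et al. (2026a). Similarly,
$$
\mathcal Q[W]=e^{s/2}\big(\mathrm D^2v[z,z]-\tfrac14v\,\bar z^2\big),\qquad v=e^{-s/2}w. \tag{3}
$$

Subtracting a suitable multiple of $J-1$ makes the reference state stress free. This affects neither $\mathcal Q$, nor polyconvexity, nor rank-one convexity, nor the values on $\mathrm{SL}(3)$.

Suppose that $W$ is stress free, $W(\mathbb 1)=0$, and TSTS-M⁺⁺ holds. Then $w(x)=\int_0^1e^{ts}\langle\widehat\sigma(tX),X\rangle\,\mathrm dt$, and the pairing increases strictly from zero. Therefore
$$
0<w(x)\le\max(1,J)\,\|\widehat\sigma(X)\|\,|x|\qquad(x\neq0). \tag{4}
$$

We use the standard smooth maximum (see, e.g., Azagra, 2013). Fix a smooth convex function $\rho$ with $\rho(t)=\max(t,0)$ for $|t|\ge1$, and set $M(a,b)=b+\rho(a-b)$. Then $M$ is convex and nondecreasing in both arguments, so it preserves convexity and polyconvexity. Moreover, $\max\le M\le\max+1$, and $M(a,b)=\max(a,b)$ if $|a-b|\ge1$. The chain rule gives
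$$
\mathcal Q[M(A,B)]\ge\rho'(A-B)\,\mathcal Q[A]+\big(1-\rho'(A-B)\big)\,\mathcal Q[B]. \tag{5}
$$

Finally, under (A2) the symmetric function $\varphi$ is positive away from $0$ and tends to infinity at infinity. The cyclic permutations of $y\in\Pi$ span an equilateral triangle of inradius $|y|/2$. By convexity,
$$
\varphi(y')\le\varphi(y)\qquad\text{whenever }|y'|\le|y|/2. \tag{6}
$$

## 3. Proof of Theorem 1: extension, TSTS-M⁺⁺, and reference moduli

Let $\mathcal S=\{(F,\operatorname{Cof}F):F\in\mathrm{SL}(3)\}$, and let $\xi(y)=(\operatorname{diag}e^{y},\operatorname{diag}e^{-y})\in\mathcal S$ for $y\in\Pi$. Pairs of orthogonal matrices act on $\mathbb E$ by $(Y,H)\mapsto(Q_1YQ_2,Q_1HQ_2)$. After averaging, we may assume that $g$ is invariant under $\mathrm{SO}(3)\times\mathrm{SO}(3)$.

### 3.1. A rapidly growing convex representative

Condition (R) concerns only the values on $\mathcal S$. We first transfer it to all of $\mathbb E$.

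**Lemma 1.** *The representative $g$ can be changed outside a neighborhood of $\mathcal S$ so that it keeps (A1), (E) and its rotational invariance, and has two further properties.*

*(a) $g(\xi)\ge\frac12|\xi|^4-C$ on $\mathbb E$.*

*(b) Put $T(\xi)=\mathrm Dg(\xi)\cdot\xi-g(\xi)$. Then $T\ge0$ on $\Omega$, and for every $\varepsilon>0$ there is $C_\varepsilon\ge0$ with $g\le\varepsilon T+C_\varepsilon$ on $\Omega$.*

*Proof. Step 1: the largest even minorant.* Averaging over diagonal rotations shows that $\operatorname{conv}\mathcal S$ contains $\pm(\lambda e_1\otimes e_1,\lambda^{-1}e_1\otimes e_1)$ for all $\lambda>0$. The convex hull of this hyperbola is a plane, and the rotated planes span $\mathbb E$. Thus $\operatorname{conv}\mathcal S=\mathbb E$, as in Ball (1977).

Let $\Gamma$ be the supremum of all even convex functions on $\mathbb E$ that do not exceed $W_0$ on $\mathcal S$. It is finite, convex, nonnegative and invariant under $\mathrm O(3)\times\mathrm O(3)$. By (E), $g$ differs from its even part by a bounded function, so $g\le\Gamma+C$.

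Along a unit-speed curve of steepest descent, $\log\varphi$ decreases at the rate $|\nabla\varphi|/\varphi$. Hence (R) has two consequences. First, $\log\varphi(y)/|y|\to\infty$, which gives $\Gamma\ge|\xi|^4-C$. Second, for each $\varepsilon\in(0,1)$ and all large $|y|$ there is $y'$ with
$$
|y-y'|\le\varepsilon,\qquad |y'|\ge1,\qquad \varphi(y')=c:=\varphi(y)/4 .
$$

*Step 2: a scaling inequality.* We claim that for each $\delta\in(0,1)$,
$$
\Gamma((1-\delta)\xi)\le\tfrac14\Gamma(\xi)+C_\delta\qquad\text{on }\mathbb E. \tag{7}
$$
Take $y,y',c$ as above, and let $p\cdot\xi-t$ be any affine minorant of $\Gamma$. Write $p\cdot\xi(y'+z)=\sum_i(\alpha_ie^{z_i}+\beta_ie^{-z_i})$. Since $\Gamma$ is invariant under diagonal sign changes,
$$
\sum_i|\alpha_ie^{z_i}+\beta_ie^{-z_i}|\le t+c\qquad\text{whenever }\varphi(y'+z)\le c .
$$
By (6) and convexity, $\{\varphi\le c\}$ contains the disc of radius $1/2$ centered at $y'-y'/|y'|$. On this disc, each $z_i$ covers a subinterval of $[-\frac32,\frac32]$ of length $\sqrt{2/3}$. It follows that $|\alpha_i|+|\beta_i|$ is at most a universal multiple of $t+c$. Comparing $z=y-y'$ with $z=0$ gives
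$$
p\cdot\xi(y)\le(1+C_1\varepsilon)(t+c)
$$
with a universal constant $C_1$.

Choose $\varepsilon$ with $(1-\delta)(1+C_1\varepsilon)\le1$. Then $p\cdot(1-\delta)\xi(y)-t\le c$. Taking the supremum over affine minorants gives $\Gamma((1-\delta)\xi(y))\le\varphi(y)/4$ for large $|y|$. For a suitable $C_\delta$, the even convex function $4(\Gamma((1-\delta)\,\cdot)-C_\delta)$ is therefore at most $W_0$ on $\mathcal S$. Maximality of $\Gamma$ proves (7).

*Step 3: smoothing.* Every convex function on a Euclidean space can be approximated uniformly on the whole space by $C^\infty$ convex functions (Azagra, 2013). Approximating and then averaging over $\mathrm O(3)\times\mathrm O(3)$, we obtain a smooth, invariant, convex function $\widehat g$ with $\frac12\Gamma-3\le\widehat g\le\frac12\Gamma-2$.

On $\mathcal S$ we have $\widehat g\le g-2$. Replace $g$ by $M(g,\widehat g)$. This leaves $g$ unchanged near $\mathcal S$ and preserves (A1), (E) and invariance. The new function satisfies $\frac12\Gamma-3\le g\le\Gamma+C$, which gives (a).

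The mean of $(R,R)$ over $\mathrm{SO}(3)$ is zero, so $g(0)\le0$ and $T\ge-g(0)\ge0$. By convexity and (7),
$$
\delta\,\big(T(\xi)+g(\xi)\big)\ge g(\xi)-g((1-\delta)\xi)\ge\tfrac12g(\xi)-C_\delta' .
$$
Since $\delta$ is arbitrary, (b) follows. ∎

From now on, $g$ denotes this representative. We need a smooth, increasing, concave function $\theta$ on $\mathbb R$ such that
$$
\theta>0\text{ on }[0,\infty),\qquad \theta'(-\infty)=\infty,\qquad\theta'(\infty)=0,\qquad g\le\theta(T)\text{ on }\Omega. \tag{8}
$$
The function $\omega(t)=\inf_\varepsilon(\varepsilon t+C_\varepsilon)$ is nondecreasing and $o(t)$ on $[0,\infty)$, and $g\le\omega(T)$. Choose $1\le t_1<t_2<\dots\to\infty$ with $\omega(t)\le2^{-j}t$ for $t\ge t_j$, and set
$$
\theta(t)=1+\omega(t_1)+4\sum_{j\ge1}2^{-j}t_j\big(1-e^{-t/t_j}\big).
$$
On $[t_j,t_{j+1}]$, the term with index $j+1$ contributes at least $2^{-j}t$. Thus $\theta\ge\omega$ on $[0,\infty)$, and (8) holds.

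### 3.2. Polyconvexity and smoothness

Let $g^*$ be the Legendre transform of $g$. It is finite by Lemma 1(a) and nonnegative because $g(0)\le0$. On $\Omega$ we have $g^*(\mathrm Dg)=T$. For $(Y,H,J)\in\mathbb E\times(0,\infty)$, define
$$
G_{\rm b}(Y,H,J)=\sup_{p\in\mathbb E}\Big\{p\cdot(Y,H)-g^*(p)\sqrt J+\tfrac12\theta(g^*(p))\big(\sqrt J-1\big)^2\Big\}, \tag{9}
$$
and put $W_{\rm b}(F)=G_{\rm b}(F,\operatorname{Cof}F,\det F)$.

The supremum is finite because $\theta(t)=o(t)$. Both $-\sqrt J$ and $(\sqrt J-1)^2$ are convex, so $G_{\rm b}$ is convex. Also $G_{\rm b}(\cdot,\cdot,1)=g$. Hence $W_{\rm b}$ is a polyconvex energy extending $W_0$.

To prove smoothness, put $\xi=(F,\operatorname{Cof}F)/\sqrt J\in\Omega$ and $r=\cosh(s/2)-1\ge0$. Then $W_{\rm b}=\sqrt J\,U(\xi,r)$, where
$$
U(\xi,r)=\sup_p\{p\cdot\xi-g^*(p)+r\theta(g^*(p))\}.
$$
Let $m(t)=1-r\theta'(t)$. On the interval where $m>0$, consider the equation
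$$
t-T(\zeta)=0,\qquad \zeta=\xi/m(t).
$$
The left-hand side has derivative $1+(m'/m)\,\mathrm D^2g(\zeta)[\zeta,\zeta]\ge1$ and tends to $+\infty$ as $t\to\infty$. It tends to $-\infty$ at the left end of the interval. For $r>0$ this holds because $m\to0$ there, so that $T(\zeta)\to\infty$ by Lemma 1. There is thus a unique root $t$, and $t\ge0$. The implicit function theorem shows that it is smooth in $(\xi,r)$, including at $r=0$.

At this root, concavity of $\theta$ gives, for every $p$,
$$
p\cdot\xi-g^*(p)+r\theta(g^*(p))\le m\big(p\cdot\zeta-g^*(p)\big)+r\big(\theta(t)-t\theta'(t)\big).
$$
Equality holds at $p=\mathrm Dg(\zeta)$, which also maximizes the right-hand side. Therefore
$$
U(\xi,r)=m\,g(\zeta)+r\big(\theta(t)-t\theta'(t)\big)\le(1+r)\,\theta(t), \tag{10}
$$
where the inequality uses (8) and $0<m\le1$. The equality in (10) shows that $W_{\rm b}$ is $C^\infty$.

### 3.3. True-stress-true-strain monotonicity at large strain

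Fix $F=\operatorname{diag}e^{x}$. By invariance under conjugation with diagonal rotations, the maximizer is diagonal: $\mathrm Dg(\zeta)=(\operatorname{diag}a,\operatorname{diag}b)$. Freeze $a$, $b$ and $t$. By (9), the function
$$
\psi=\sum_i\gamma_i-\big(t+\theta(t)\big)e^{s/2}+\tfrac12\theta(t)(e^s+1),\qquad \gamma_i=a_ie^{x_i}+b_ie^{s-x_i},
$$
touches $w_{\rm b}$ from below at $x$. Hence $\mathcal Q[W_{\rm b}]\ge\mathcal Q[\psi]$ there. Apply (2) to each exponential, and use $\psi(x)=\sqrt J\,U$ and $\frac12(J+1)=\sqrt J(1+r)$. This gives
$$
\mathcal Q[W_{\rm b}](z)\ge\sum_i\gamma_i\big(z_i-\tfrac12\bar z\big)^2+\frac{\sqrt J}4\Big((1+r)\theta(t)-U\Big)\bar z^2 . \tag{11}
$$
The last term is nonnegative by (10).

Next, $|\zeta|^2\ge|\xi|^2=2\sum_i\cosh(2x_i-s)$. This tends to infinity with $|x|$, because the linear map $x\mapsto(2x_i-s)_i$ is invertible.

Let $\zeta'$ arise from $\zeta$ by changing the sign of the $i$th row in both components. It is a rotation of $-\zeta$. For large $|x|$, condition (E) and convexity therefore give
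$$
0=g(\zeta')-g(\zeta)\ge\mathrm Dg(\zeta)\cdot(\zeta'-\zeta)=-\frac{2\gamma_i}{m\sqrt J}.
$$
Thus $\gamma_i\ge0$. By (11), $\mathcal Q[W_{\rm b}]\ge0$ outside a compact set $\mathcal K\subset\mathbb R^3$.

### 3.4. Strict monotonicity, properness and global inversion

Set $h(J)=J^2+2J^{-1}-3$. This function is convex and positive for $J\neq1$. It satisfies $h(1)=h'(1)=0$ and $\mathcal Q[h]=(2h+6)\bar z^2$.

Let $N^2=\|F\|^2+\|\operatorname{Cof}F\|^2$. Since $U\ge g$, Lemma 1(a) gives
$$
W_{\rm b}\ge\tfrac12N^4J^{-3/2}-C\sqrt J\ge2N^2-2J^{3/2}-C\sqrt J .
$$
Hence, for some constant $C_0$,
$$
W_{\rm b}+h\ge2N^2+\tfrac12h-C_0 . \tag{12}
$$

For $j\ge1$, introduce the polyconvex energies $E_j=\|F\|^2+jh-C_0-2$. On $\mathrm{SL}(3)$ we have $E_j\le W_{\rm b}+h-2$. Wherever $E_j\ge W_{\rm b}+h-1$, inequality (12) forces $\|F\|^2\le jh$. At those points the form
$$
\mathcal Q[E_j]=\sum_ie^{2x_i}\big(2z_i-\tfrac12\bar z\big)^2+\big(j(2h+6)-\tfrac14\|F\|^2\big)\bar z^2
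$$
is positive definite.

By (A2) and continuity, there is $\delta>0$ such that $\mathcal Q[W_{\rm b}]$ is positive definite on $\Pi$ throughout $\mathcal K\cap\{|s|\le\delta\}$. By compactness, there is $\lambda\ge1$ such that $\mathcal Q[W_{\rm b}+\lambda h]$ is positive definite on $\mathbb R^3$ throughout that set. Choose $j_0$ so that $E_j>W_{\rm b}+h+1$ on $\mathcal K\cap\{|s|\ge\delta\}$ for all $j\ge j_0$. Define
$$
W^{(j)}=M(W_{\rm b}+h,E_j)+\lambda h,\qquad W=\sum_{j\ge j_0}2^{j_0-1-j}\,W^{(j)}-c_0(J-1), \tag{13}
$$
where $c_0$ makes the reference state stress free.

On compact sets, each derivative of $W^{(j)}$ grows at most polynomially in $j$. The series therefore defines a smooth polyconvex energy. The weights sum to one, so $W=W_0$ on $\mathrm{SL}(3)$.

*Monotonicity.* By (5) and the choices above, $\mathcal Q[W^{(j)}]\ge0$ everywhere for $j\ge j_0$. Near a point with $J\ne1$, we have $W^{(j)}=E_j+\lambda h$ for large $j$, so one term of (13) has a positive definite form. Near a point with $J=1$, every $W^{(j)}$ equals $W_{\rm b}+(1+\lambda)h$. Its form at that point is positive definite by the choice of $\lambda$ if the point lies in $\mathcal K$, and by Section 3.3 and (A2) otherwise. Thus $W$ satisfies TSTS-M⁺⁺. In particular, its reference moduli are positive.

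*Ellipticity.* All terms in (13) are rank-one convex. At points with $J\ne1$, the summand $\|F\|^2$ in $E_j$ makes the second derivative along every rank-one line positive. At $J=1$, the term $\lambda h$ does so for lines along which $J$ varies. The remaining rank-one lines lie in $\mathrm{SL}(3)$, where $W=W_0$.

*Inversion.* By (12),
$$
W\ge c\,(N^2+J^2+J^{-1})-C \tag{14}
$$
with $c>0$. As $|x|\to\infty$, it follows that $w\to\infty$, $J=O(\sqrt w)$ and $|x|=O(\log w)$. By (4), $\|\widehat\sigma(X)\|\to\infty$, so the stress map is proper. TSTS-M⁺⁺ makes it an injective local diffeomorphism. Its image is open and closed, and hence it is a global diffeomorphism.

Adding $\lambda'h$ with $\lambda'\ge0$ preserves all these properties and raises the bulk modulus by $6\lambda'$. This proves Theorem 1 apart from the assertions on Ball type.

### 3.5. Prescribing the response near the reference state

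Let $W_0$ be of Ball type. The original representative is even in $Y$ and in $H$ separately, and Lemma 1 did not change it near $(\mathbb 1,\mathbb 1)$. Hence
$$
\mathrm Dg(\mathbb 1,\mathbb 1)=(a\mathbb 1,b\mathbb 1),\qquad a,b\ge0 .
$$
Let $G$ be the convex representative of $W$ given by (9) and (13). Then $G-h$ is convex, and $G(\cdot,\cdot,1)=g$ near $(\mathbb 1,\mathbb 1)$.

Let $W_1$ be the prescribed local extension. For example, $W_1=W_0(J^{-1/3}F)+\frac\kappa2(J-1)^2$ has bulk modulus $\kappa$. Take a smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. With $\varrho=\|F^{\mathsf T}F-\mathbb 1\|$, put
$$
\chi_\varepsilon=\chi(\varepsilon\log\varrho),\qquad W_\varepsilon=W+\chi_\varepsilon(W_1-W).
$$
We have $\mathrm D^i\chi_\varepsilon=O(\varepsilon\varrho^{-i})$ for $i=1,2$, and $\mathrm D^i(W_1-W)=O(\varrho^{2-i})$ for $i=0,1$. Consequently, near $\mathrm{SO}(3)$,
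$$
\mathrm DW_\varepsilon=O(\varrho),\qquad \mathrm D^2W_\varepsilon=(1-\chi_\varepsilon)\mathrm D^2W+\chi_\varepsilon\mathrm D^2W_1+O(\varepsilon). \tag{15}
$$
On the shrinking support of $\chi_\varepsilon$, the tangent is therefore close to a convex combination of two positive Hooke tensors. For small $\varepsilon$, the energy $W_\varepsilon$ keeps TSTS-M⁺⁺, ellipticity, (14) and its values on $\mathrm{SL}(3)$. Also $W_\varepsilon\ge c_1W\ge0$, with $c_1>0$ independent of $\varepsilon$.

It remains to prove polyconvexity. A *polyaffine* function is an affine function of $(F,\operatorname{Cof}F,J)$. It suffices to find, at every point, a polyaffine *support*, that is, a global minorant with equality at the point. We add a null Lagrangian to obtain local convexity, a device used near $\mathrm{SO}(3)$ by Conti et al. (2006) and by Conti, Lenz and Zwicknagl (2026).

**Lemma 2.** *Let $E\ge0$ be a positive multiple of $W$ minus a polyaffine function, with $E(F_0)=0$. Let $\Lambda$ be polyaffine with $\Lambda(F_0)=0$ and $\mathrm D\Lambda(F_0)=0$. Suppose that $\Lambda>0$ at all other zeros of $E$, and that $\mathrm D^2\Lambda(F_0)$ is positive definite on the kernel of $\mathrm D^2E(F_0)$. Then, for small $\alpha>0$, the function $E+\alpha\Lambda$ has a positive definite Hessian at $F_0$. Outside any given ball about $F_0$, it is at least $c(1+\|F\|)$ for some $c>0$.*

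*Proof.* The kernel condition gives $\alpha_0>0$ such that $E+\alpha_0\Lambda$ has a positive definite Hessian at $F_0$. This function is then positive on a punctured ball about $F_0$. Taking convex combinations with $E$ gives the same conclusions, on the same ball, for $0<\alpha\le\alpha_0$.

Outside that ball, $E$ has no zero in $\{\Lambda\le0\}$. By (14), $E\ge c|\Lambda|$ on this set. Hence $E+\alpha\Lambda>0$ away from $F_0$ for small $\alpha$, and (14) gives the lower bound. ∎

We use the lemma as follows. If a function is convex on a ball and at least $c(1+\|F\|)$ outside it, then any tangent plane at a point of the ball with sufficiently small coefficients is a global minorant.

Suppose now that $\varepsilon_n\to0$ and that $W_{\varepsilon_n}$ has no polyaffine support at $F_n$. After passing to a subsequence, one of two cases occurs.

*Case 1: $\operatorname{dist}(F_n,\mathrm{SO}(3))\to0$.* By objectivity we may assume $F_n\to\mathbb 1$. Take $E=c_1W$ and $\Lambda=\operatorname{tr}\operatorname{Cof}(F-\mathbb 1)$. For rotations $R\ne\mathbb 1$ we have $\Lambda(R)=3-\operatorname{tr}R>0$. Moreover,
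$$
\mathrm D^2\Lambda[Z,Z]=(\operatorname{tr}Z)^2-\|\operatorname{sym}Z\|^2+\|\operatorname{skew}Z\|^2 .
$$
Lemma 2 therefore applies at $F_0=\mathbb 1$.

By (15), for a small fixed $\alpha$ and large $n$, the functions $W_{\varepsilon_n}+\alpha\Lambda$ are convex on one fixed ball about $\mathbb 1$. Outside it they are at least $E+\alpha\Lambda\ge c(1+\|F\|)$. Their tangent planes at $F_n$ tend to zero, so these planes are eventually global minorants. Subtracting $\alpha\Lambda$ gives a support at $F_n$, a contradiction.

*Case 2: the points $F_n$ stay away from $\mathrm{SO}(3)$.* Let $\ell_n$ be an affine support of $G$ at the minors of $F_n$, regarded also as a function of $F$. It is not a minorant of $W_{\varepsilon_n}\ge0$, so it is positive at some point of $\operatorname{supp}\chi_{\varepsilon_n}$. After rotations, these points tend to $\mathbb 1$.

Since $\ell_n\le G\le C$ on a fixed ball about $(\mathbb 1,\mathbb 1,1)$, the coefficients of $\ell_n$ are bounded. By (14), we may assume that $\ell_n\to\ell$ and $F_n\to F_0\in\mathrm{GL}^+(3)\setminus\mathrm{SO}(3)$. The limit $\ell$ supports $G$ at $(\mathbb 1,\mathbb 1,1)$, so
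$$
\ell(F)=a(\operatorname{tr}F-3)+b(\operatorname{tr}\operatorname{Cof}F-3)+c_2(J-1),\qquad \ell(F_0)=W(F_0)>0 .
$$
It also supports the convex function $G-h$, which has the same value and directional derivatives at that point.

Put $E=W-\ell$. For the polar decomposition $F=VR$, we obtain
$$
E(F)=E(V)+\ell(V)-\ell(F)\ge h(J)+\tfrac12\lambda_{\min}(aV+b\operatorname{Cof}V)\,\|R-\mathbb 1\|^2 .
$$
Hence $\det F_0=1$, and $\ell(F_0)>0$ gives $a+b>0$. All zeros of $E$ are then symmetric positive definite with determinant one. The same inequality shows that every $Z$ in the kernel of $\mathrm D^2E(F_0)$ is symmetric and satisfies $\operatorname{tr}(F_0^{-1}Z)=0$.

Take $\Lambda=\operatorname{tr}(F_0^{-1}F)-\det F-2$. It vanishes at $F_0$ together with its derivative. It is positive at the other zeros of $E$ by the arithmetic–geometric mean inequality. On the kernel, $\mathrm D^2\Lambda(F_0)[Z,Z]=\|F_0^{-1/2}ZF_0^{-1/2}\|^2$.

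By Lemma 2, the tangent planes $P_n$ of $E+\alpha\Lambda$ at $F_n$ are global minorants for large $n$. Thus $\ell-\alpha\Lambda+P_n$ supports $W$ at $F_n$. These supports converge to $W-(E+\alpha\Lambda)$, which is negative on $\mathrm{SO}(3)$. For large $n$ they are negative on $\operatorname{supp}\chi_{\varepsilon_n}$, and so they also support $W_{\varepsilon_n}$. This is again a contradiction.

Hence $W_\varepsilon$ is polyconvex for small $\varepsilon$, and Theorem 1 is proved. ∎

## 4. Proof of Theorem 2: the obstruction to polynomial growth

We may assume that the reference state is stress free, so that (4) holds.

### 4.1. A consequence of rank-one convexity

The matrices
$$
F(\gamma,J)=\mathbb 1+\big(\gamma e_1+(J-1)e_2\big)\otimes e_2
$$
differ from one another by matrices of rank at most one. Hence $\mathcal W(\gamma,J)=W(F(\gamma,J))$ is convex on $\mathbb R\times(0,\infty)$.

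We have $\varphi_{\rm s}(u)=\mathcal W(2\sinh u,1)$ and $\mathcal W(0,1)=0$. Therefore $\varphi_{\rm s}(u)/\sinh u$ is nondecreasing, and
$$
f:=\log\varphi_{\rm s}\quad\text{satisfies}\quad f'\ge1\text{ on }(0,\infty).
$$

Fix $S>0$, and let $|s|\le S\le u$ and $J=e^s$. Define $\gamma\in[0,e^u]$ by $\gamma^2=(e^{2u}-1)(1-J^2e^{-2u})$. The singular values of $F(\gamma,J)$ are then $e^u$, $e^{s-u}$ and $1$. With $m=e^{-S}/2$, convexity gives
$$
\mathcal W(\gamma,J)\le m\,\mathcal W\Big(\frac\gamma m,1\Big)+(1-m)\,\mathcal W\Big(0,\frac{J-m}{1-m}\Big).
$$
The last term is bounded for $|s|\le S$, and $\gamma/m\le2\sinh(u+S+1)$. Thus, for all large $u$,
$$
w(u,s-u,0)\le2\varphi_{\rm s}(u+S+1)\qquad(|s|\le S). \tag{16}
$$

### 4.2. A maximum principle

Given $p\ge1$, choose $S$ so large that $S^2>10B$, where
$$
d=S+1,\qquad B=\log2+S/2+3pd .
$$
Set $L=L_p=26pS^2$. Suppose that (1) fails at $u_0$, and that $u_0$ is so large that (16) holds for $u\ge u_0-d$. Put
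$$
\Phi(u)=f(u_0)+\frac{u-u_0}2+\frac{p(u-u_0)^2}L,\qquad D=f-\Phi,\qquad D_*=\max_{[u_0,u_0+L]}D .
$$
On $[u_0-d,u_0+L]$ we have $\frac14\le\Phi'\le3p$. The function $D$ has three properties.

- It vanishes at $u_0$.
- Since $f'\ge1$, we have $D_*\ge D\big(u_0+\frac L{4p}\big)\ge\frac L{16p}>B$.
- Since (1) fails at $u_0$, we have $D\le-L/2+3pd<0$ on $[u_0+L-d,u_0+L]$.

On the rectangle $[u_0-d,u_0+L-d]\times[-S,S]$, consider
$$
v(u,s)=e^{-s/2}w(u,s-u,0),\qquad \Psi=\log v-\Phi(u)-\frac{s^2}{10}.
$$
Since $\Psi(u,0)=D(u)$, the second and third properties give $\max\Psi\ge D_*$. By (16),
$$
\Psi(u,s)\le D(u+d)+B-s^2/10 .
$$
Hence $\Psi<D_*$ on all four sides, and $\Psi$ has an interior maximum.

At this maximum, $\nabla\log v=(\Phi',s/5)$ and $\mathrm D^2\log v\le\operatorname{diag}(\Phi'',1/5)$. The direction $\eta=(-s/(5\Phi'),1)$ satisfies $\mathrm Dv[\eta]=0$, and the corresponding strain increment has $\bar z=1$. By (3) and TSTS-M⁺⁺,
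$$
\frac14<\frac{\mathrm D^2v[\eta,\eta]}v=\mathrm D^2\log v\,[\eta,\eta]\le\frac{2p}L\cdot\frac{16S^2}{25}+\frac15=\frac{32}{650}+\frac15<\frac14 .
$$
This contradiction proves (1).

Iterating (1) for arbitrary $p$ gives $f(u)/u\to\infty$. The restriction of $W$ to $\mathrm{SL}(3)$ satisfies (A2), so (6) gives $\varphi(y)\ge\varphi_{\rm s}\big(|y|/(2\sqrt2)\big)$. Since $\|F\|\le\sqrt3\,e^{|y|}$, the last assertion follows. ∎

## 5. Proofs of Theorems 3 and 4: closed-form energies and bounded stretches

### 5.1. Closed-form energies

Statement 1 implies statement 2 because polyconvexity implies rank-one convexity. Statement 2 implies statement 3 by Theorem 2. In view of Theorem 1, it remains to show that $W_0$ is polynomially bounded if (R) fails.

The real field with exponentiation is o-minimal (Wilkie, 1996). We use two standard consequences (van den Dries, 1998). A definable family of nonempty sets has a definable selection. A definable function on a half-line is eventually $C^1$ and monotone.

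If (R) fails, the definable set $\{|\nabla\varphi|\le A\varphi\}$ is unbounded for some $A$. Select a definable curve $y(t)$ in this set with $|y(t)|\ge t$. For $t\ge t_0$ its coordinates are $C^1$ and monotone. Its length over $[t_0,t]$ is therefore at most $\sqrt3\,|y(t)|+C$. Integration gives
$$
\log\varphi(y(t))\le\sqrt3A\,|y(t)|+C' .
$$
The continuous function $|y(t)|$ takes all large values. By (6), $\varphi(y)\le C''e^{2\sqrt3A|y|}$ on $\Pi$. Since $|y|\le\sqrt6\,\log\|F\|$ on $\mathrm{SL}(3)$, this is a polynomial bound. ∎

### 5.2. Bounded ranges of stretch

Enlarge $K$ so that it contains a neighborhood of $\mathrm{SO}(3)$ in $\mathrm{SL}(3)$. Choose a smooth convex function $f_0$ with $f_0'\ge1$ and $f_0(t)\ge\max_{|\xi|^2\le t}|g(\xi)|$ for $t\ge0$. Set
$$
g_1(\xi)=M\big(g(\xi),\,e^{f_0(|\xi|^2)}-C\big).
$$
For large $C$, the energy $g_1(F,\operatorname{Cof}F)$ equals $W_0$ on $K$.

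Outside a bounded set, $g_1$ equals its second argument. Since $|\xi(y)|^2=2\sum_i\cosh2y_i$, conditions (E) and (R) hold. Both arguments satisfy (A2), and hence so does their smooth maximum. Strong ellipticity and Ball type are likewise preserved when present. Theorem 1 now applies. ∎

## 6. Constitutive scope and limitations

Condition (R) says that the logarithmic rate of hardening diverges pointwise. Theorem 2 says that it diverges on average over long intervals. Two examples show that irregular energies can separate these notions.

**No lower bound on growth is sufficient.** Let $f$ be smooth and convex with $f(0)=0$ and $f'>0$. Let $f'$ be constant on disjoint intervals $[T_j,jT_j]$ with $T_j\to\infty$. Such an $f$ can grow faster than any prescribed continuous function. The energy $W_0=f(I_1-3)$ is admissible and of Ball type.

For $t\in[2T_j,jT_j]$ we have $\frac12f'(T_j)t\le f(t)\le f'(T_j)t$. Since $\varphi_{\rm s}(u)=f(4\sinh^2u)$,
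$$
\liminf_{u\to\infty}\frac{\varphi_{\rm s}(u+L_3)}{\varphi_{\rm s}(u)}\le2e^{2L_3}<e^{3L_3}.
$$
By Theorem 2, there is no extension. Thus Theorem 3 is false without the closed-form hypothesis.

**Condition (R) is not always necessary.** Consider
$$
\widehat W=e^{(J-1)^2/J}\Big(e^{\|F\|^2}+Je^{\|F\|^2/J^2}\Big),\qquad C_j=e^{R_j^2}\Big(\frac{\|F\|}{R_j}-(1-\delta)\frac{2J}{1+J}\Big),\qquad R_j=2^j .
$$
These energies are polyconvex. For the second summand of $\widehat W$, note that it is the perspective of $(Y,q)\mapsto\exp(\|Y\|^2+q)$, evaluated at $q=(J-1)^2$. Since $(J-1)^2/J=2\cosh s-2$, identity (2) shows that $\widehat W$ satisfies TSTS-M⁺⁺.

Wherever $C_j\ge\widehat W-1$, comparison of the exponents gives
$$
(1-\delta)\frac{2J}{1+J}<\frac{\|F\|}{R_j}\le(1+o(1))\min(1,J)\qquad(j\to\infty).
$$
For small $\delta$ and large $j$, both $J$ and $\|F\|/R_j$ are then close to $1$. At such points, (2) with $P=\log\|F\|$ gives
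$$
e^{-R_j^2}\mathcal Q[C_j]\ge\frac{\|F\|}{R_j}\,\mathrm D^2P[z,z]+\Big(\frac{4(1-\delta)J^2}{(1+J)^3}-\frac{\|F\|}{4R_j}\Big)\bar z^2 .
$$
This form is positive definite, because $\mathrm D^2P\ge0$ is positive definite on $\Pi$ and the last coefficient is close to $1/4$.

Take successive smooth maxima of $\widehat W$ with the $C_j$ for all large $j$. The process is locally finite and, by (5), yields a hyper-Hooke energy. On $\mathrm{SL}(3)$, this energy equals $C_j$ for $1-\delta/2\le\|F\|/R_j\le1-\delta/4$ and large $j$. There $|\nabla\varphi|/\varphi$ is bounded independently of $j$, so (R) fails.

Two questions remain open. We have no exact criterion for energies without closed form. We also do not know whether (E), or the smoothness of the representative $g$, can be removed from Theorem 1. In addition, the extension (13) is not an elementary formula, so the explicit models cited in Section 1 remain better suited to computation.

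## 7. Conclusions

Among closed-form incompressible energies that satisfy Hill's strict inequality and have a smooth representative even at infinity, polynomial growth is the only obstruction to a hyper-Hooke extension. When an extension exists, it can be chosen with a globally invertible Cauchy stress. For energies of Ball type, it can have any reference Poisson ratio in $(-1,\frac12)$.

The classical rubber energies of polynomial growth must be modified before they can be extended. The modification can begin beyond any prescribed stretch, so the incompressible response in a measured range can be kept exactly.

## References

Azagra, D., 2013. Global and fine approximation of convex functions. *Proc. Lond. Math. Soc.* 107, 799–824.

Bai, D., Wu, Y., Li, Y., Zhang, K., Neff, P., 2026a. A globally defined compressible polyconvex isotropic energy satisfying the true-stress-true-strain monotonicity condition (TSTS-M⁺⁺). arXiv:2609.06026.

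Bai, D., Zhang, K., Anssari-Benam, A., Neff, P., 2026b. A compressible hyper-Hooke extension of the Carroll energy: retention of the near-perfect Treloar fit and physically realistic extrapolation to extremely large stretches. arXiv:2612.13813.

Ball, J.M., 1977. Convexity conditions and existence theorems in nonlinear elasticity. *Arch. Ration. Mech. Anal.* 63, 337–403.

Conti, S., Dolzmann, G., Kirchheim, B., Müller, S., 2006. Sufficient conditions for the validity of the Cauchy–Born rule close to SO(n). *J. Eur. Math. Soc.* 8, 515–530.

Conti, S., Lenz, M., Zwicknagl, B., 2026. Polyconvex energy densities with generic elastic constants. arXiv:2612.38541.

Hill, R., 1968. On constitutive inequalities for simple materials I. *J. Mech. Phys. Solids* 16, 229–242.

Leblond, J.B., 1992. A constitutive inequality for hyperelastic materials in finite strain. *Eur. J. Mech. A/Solids* 11, 447–466.

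MechanicsArXiv preprint 142. A compressible isotropic hyperelastic model combining polyconvexity and global true-stress-true-strain monotonicity. https://mechanicsarxiv.egr.uh.edu/index.php/engineering/preprint/view/142.

Truesdell, C., 1956. Das ungelöste Hauptproblem der endlichen Elastizitätstheorie. *Z. Angew. Math. Mech.* 36, 97–103.

van den Dries, L., 1998. *Tame Topology and O-minimal Structures.* Cambridge University Press.

Wilkie, A.J., 1996. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. *J. Amer. Math. Soc.* 9, 1051–1094.

Wollner, M.P., Holzapfel, G.A., Neff, P., 2026. In search of constitutive conditions in isotropic hyperelasticity: polyconvexity versus true-stress-true-strain monotonicity. arXiv:2509.08597.

Wollner, M.P., Klein, D.K., Baaser, H., Holzapfel, G.A., Neff, P., 2026. Concurrent enforcement of polyconvexity and true-stress-true-strain monotonicity in incompressible isotropic hyperelasticity: application to neural network constitutive models. arXiv:2605.20031.

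Xie, Javili, Neff, Linder, 2026. Preprint, as cited in Bai et al. (2026a, 2026b).
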